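\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\sF}{\mathscr F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
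\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Kinetic SDEs with discontinuous diffusion]{Kinetic SDEs with discontinuous diffusion: well-posedness, heat kernel estimates and the sharp exponent $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study kinetic SDEs whose diffusion matrix is bounded, uniformly elliptic and Lipschitz in velocity, but may be discontinuous in time and position. We prove weak well-posedness from every starting point, with two-sided Gaussian estimates for the density, as soon as the matrix has $s$ derivatives in position in $L^p_{\rm loc}$ with $sp>\frac13$. This covers all coefficients of bounded variation in position, in every dimension and with jumps of any size. The exponent $\frac13$ is half of the one suggested by scaling, and we show that it is optimal in every dimension. In dimension $d\ge2$ it is optimal already for a scalar coefficient that depends only on position.
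\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much regularity in position the diffusion coefficient of a kinetic stochastic differential equation (SDE) needs for the equation to be well posed. The equation is
\begin{equation}\label{sde}
\dd X_t=V_t\,\dd t,\qquad \dd V_t=b(t,X_t,V_t)\,\dd t+\sigma(t,X_t,V_t)\,\dd W_t,
\end{equation}
where $W$ is a $d$-dimensional Brownian motion and $(b,\sigma):\R_+\times\R^{2d}\to\R^d\times\R^{d\times d}$ is Borel measurable. We write $Z=(X,V)$, $z=(x,v)$ and $a=\sigma\sigma^*$, so that the generator is
\[
\mathscr L_t=v\cdot\nabla_x+\tfrac12a:\nabla_v^2+b\cdot\nabla_v.
\]
The basic example is a particle in a medium of variable temperature. There $a$ depends only on $x$, and in a composite medium it jumps across interfaces.

For H\"older continuous $a$ the theory is well developed. Delarue and Menozzi \cite{DM10} and Chaudru de Raynal, Menozzi, Pesce and Zhang \cite{CMPZ23} proved two-sided heat kernel estimates, and Chaudru de Raynal and Menozzi \cite{CM22} proved weak uniqueness with $L^p$ drifts. Ren and Zhang \cite{RZ25}, whose paper is our starting point, obtained both for drifts in a Kato class. Weak uniqueness for continuous $a$ is due to Brunick \cite{Br13}, Priola \cite{Pr15} and Menozzi \cite{Me18}, and Dong and Yastrzhembskiy \cite{DY22} proved the underlying $L^p$ estimates for VMO coefficients. All these works compare $a$ locally with a coefficient that depends only on time, so they exclude general jumps in $x$. Dong and Wang \cite{DW26} showed that Schauder estimates fail without regularity in position.

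For measurable $a$, Hao and Zhang \cite{HZ26} recently proved a Krylov estimate and deduced weak existence; see also \cite{LMM26,L26}. Uniqueness is a different matter. When $a$ does not depend on $v$, the operator has divergence form, and Zhang \cite{Zh21} used this to prove well-posedness of a generalized martingale problem, which selects one weak solution. He left open whether every weak solution is this one (see the remark following \cite[Theorem 1.5]{Zh21}). We show that the answer is decided by a single regularity exponent.

\begin{definition}
A weak solution of \eqref{sde} starting from $(s,z)$ is a continuous adapted process $(Z_t)_{t\ge s}$ and a Brownian motion $W$, on a stochastic basis satisfying the usual conditions, such that $Z_s=z$ and \eqref{sde} holds in integral form. Solutions are identified when the laws of $Z$ coincide.
\end{definition}

No condition is placed on the time marginals. Our assumptions are the following.
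\begin{enumerate}
\item[{\bf (H$_0$)}] There is $\kappa_0\ge1$ such that, everywhere,
\begin{equation}\label{ell}
\kappa_0^{-1}I\le a\le\kappa_0I,\qquad |b|\le\kappa_0,
\end{equation}
and $|a(t,x,v)-a(t,x,w)|\le\kappa_0|v-w|$.
\item[{\bf (H$^\beta$)}] There is $p\in[1,\infty)$ such that for every $R>0$ and all $|y|\le1$,
\[
\int_0^R\!\!\int_{|x|,|v|\le R}|a(t,x+y,v)-a(t,x,v)|^p\,\dd x\,\dd v\,\dd t\le C_R|y|^\beta .
\]
\end{enumerate}
The free flow and the kinetic scaling are denoted by
\[
\theta_h(x,v):=(x+hv,v),\qquad \T_h(x,v):=(h^{-3/2}x,h^{-1/2}v).
\]

\begin{theorem}\label{main1}
Assume {\bf (H$_0$)}, and {\bf (H$^\beta$)} for some $\beta>\frac13$. Then \eqref{sde} has a unique weak solution from every $(s,z)\in\R_+\times\R^{2d}$. For $0<t-s\le T$, the law of $Z_t$ has a density $\Gamma(s,z;t,\cdot)$ satisfying
\begin{equation}\label{gauss}
\frac{\e^{-C|\T_{t-s}(z'-\theta_{t-s}z)|^2}}{C(t-s)^{2d}}\le\Gamma(s,z;t,z')\le\frac{C\,\e^{-|\T_{t-s}(z'-\theta_{t-s}z)|^2/C}}{(t-s)^{2d}},
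\end{equation}
where $C$ depends only on $d,\kappa_0,T$.
\end{theorem}

\begin{theorem}\label{main2}
Let $0<\beta<\frac13$ and $b=0$. In each of the following cases there is a coefficient $\sigma$, satisfying {\bf (H$_0$)} and {\bf (H$^\beta$)} with $p=1$, for which \eqref{sde} has at least two weak solutions from every starting point.
\begin{enumerate}[\rm(i)]
\item $d=1$ and $\sigma=\sigma(t,x)$. Moreover, $\sigma(t,\cdot)\in C_b^\infty(\R)$ for every $t$, and $\int_0^T\|\sigma(t,\cdot)\|_{C^\beta}\dd t<\infty$ for every $T$.
\item $d\ge2$ and $\sigma=\sigma_0(x)I$, where $\sigma_0$ is scalar and independent of time.
\end{enumerate}
\end{theorem}

The estimates \eqref{gauss} are known for limits of solutions with mollified coefficients \cite{LPP20}. The new assertion of Theorem \ref{main1} is that there is no other weak solution. So Zhang's question has a positive answer above the exponent $\frac13$ and a negative answer below it.

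\begin{remark}
Condition {\bf (H$^\beta$)} holds with $\beta=sp$ if $a$ is locally in $L^p_{t,v}W^{s,p}_x$, where $0<s<1$. It holds with $\beta=1$ if $a$ is locally in $L^1_{t,v}BV_x$. Taking $p$ large, we see that Theorem \ref{main1} covers every H\"older exponent in $x$. It also covers any coefficient $a(x)$ that is locally constant off a closed set of upper Minkowski dimension less than $d-\frac13$. Conversely, the examples of Theorem \ref{main2} lie locally in $L^p_tW^{s,p}_x$ whenever $p\ge1$ and $sp<\beta$.
\end{remark}

\begin{remark}
Time dependence is needed in Theorem \ref{main2}(i). Let $d=1$, $b=0$, $a=a(x)$ and $A(x)=\int_0^xa$. In the clock $\int_0^ta(X_s)\dd s$, the pair $(A(X),V)$ is an integrated Brownian motion together with its derivative. The original clock is a function of this pair. Hence uniqueness holds for every measurable $a(x)$ satisfying \eqref{ell}.
\end{remark}

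\begin{remark}
Let $a$ be as in Theorem \ref{main1}. By Girsanov's theorem, uniqueness extends to any Borel drift in the class of solutions with $\int_s^T|b(t,Z_t)|^2\dd t<\infty$ a.s. for all $T$. In particular it extends to all locally bounded drifts. Such a solution exists if $|b|\le C(1+|z|)+b_1$ with $b_1^2$ in the Kato class $\mathbb K^{\rm o}_0$ of \cite{RZ25}. Indeed, for the driftless solution, \eqref{gauss}, Khasminskii's lemma and the tail bound \eqref{tail} below give Novikov's condition on short time intervals.
\end{remark}

We do not decide the endpoint $\beta=\frac13$. Also, the Lipschitz condition in $v$ is stronger than the H\"older condition of \cite{RZ25}. Its main role is to put the operator in divergence form.

Here is the reason for the exponent. At kinetic scale $r$, the oscillations of $a$ that matter have wavelength $r^3$ in $x$, and by {\bf (H$^\beta$)} they occupy a volume $r^{3\beta}$. A diffusion avoids a union of cylinders of size $r$ if its volume is much less than $r^2$, which suggests the condition $\beta>\frac23$. However, a particle feels an oscillation only if it travels along its crests, and this confines one component of the velocity to a window of width $r$. The resonant set therefore has volume $r^{1+3\beta}$, and the condition becomes $\beta>\frac13$.

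The paper is arranged as follows. Section 2 collects known estimates and constructs a reference solution. Section 3 bounds the resonant set by velocity averaging \cite{GLPS88,DLM91}, and shows that away from it every weak solution is close to a Gaussian process. In Section 4 we prove that no weak solution reaches this set at arbitrarily small scales, which gives Theorem \ref{main1}. The iteration over scales used there is a probabilistic form of Caffarelli's method \cite{Ca89}. Uniqueness theorems for small discontinuity sets in the nondegenerate case go back to \cite{CEF91,Sa94}.

Section 5 proves Theorem \ref{main2}. As in the nondegenerate counterexamples of Nadirashvili \cite{Na97} and Safonov \cite{Sa99}, we build a multiscale coefficient and two approximations with different limits. The mechanism is kinetic: the particle dodges a region of strong noise, or aims at it, by using smaller regions of strong noise placed in front of it. Steering a martingale through its variance is also the subject of \cite{GPZ14}.

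Throughout, $c$ and $C$ are positive constants that may change from line to line. The conditional law of a weak solution after time $t$, given $\sF_t$, is almost surely that of a weak solution from $(t,Z_t)$. We use this fact without further mention.

\section{Preliminaries}

A \emph{kinetic It\^o process} is a process with $\dd X_t=V_t\dd t$ and $\dd V_t=b_t\dd t+\sigma_t\dd W_t$, where $b_t$ and $\sigma_t$ are progressively measurable, and $a_t=\sigma_t\sigma_t^*$ and $b_t$ satisfy \eqref{ell}.

\begin{lemma}\label{ito}
There is $m_0=m_0(d,\kappa_0)<\infty$ with the following property. For every kinetic It\^o process starting from $(s,z)$, every $0<h\le T$, $\lambda>0$, $m\ge m_0$ and Borel $f$,
\begin{gather}
\PP\Big(\sup_{0\le t\le h}|\T_h(Z_{s+t}-\theta_tz)|\ge\lambda\Big)\le C\e^{-c\lambda^2},\label{tail}\\
\E\int_s^{s+h}|f(t,Z_t)|\,\dd t\le Ch\Big(h^{-2d-1}\int_{\R^{1+2d}}|f|^m\Big)^{1/m}.\label{kry}
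\end{gather}
The constants depend only on $d,\kappa_0,T$. In particular, $Z_t$ has a density for almost every $t>s$.
\end{lemma}

\begin{proof}
Estimate \eqref{tail} is the exponential martingale inequality. In the driftless case, Hao and Zhang \cite[Section 2.1]{HZ26} proved that $Z_t$ has a density $\rho_t$ for almost every $t$, and that
\[
\int_s^{s+h}\|\rho_t\|_{L^\ell}^\ell\,\dd t\le Ch^{1+2d-2d\ell}
\]
for some $\ell=\ell(d,\kappa_0)>1$. By H\"older's inequality this gives \eqref{kry}. A bounded drift is added by Girsanov's theorem, at the cost of doubling $m_0$.
\end{proof}

Under {\bf (H$_0$)} we have $a:\nabla_v^2u=\dv_v(a\nabla_vu)-(\dv_va)\cdot\nabla_vu$ with $\dv_va$ bounded. The next statement is therefore a special case of the Gaussian bounds of Lanconelli, Pascucci and Polidoro \cite[Theorem 1.3]{LPP20} and of the H\"older estimate of Golse, Imbert, Mouhot and Vasseur \cite{GIMV19}.

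\begin{theorem}\label{dgnm}
Assume {\bf (H$_0$)}, and that $a,b$ are smooth with bounded derivatives.
\begin{enumerate}[\rm(i)]
\item The transition density of \eqref{sde} satisfies \eqref{gauss} with $C=C(d,\kappa_0,T)$.
\item There are $\gamma\in(0,1)$ and $C$, depending only on $d,\kappa_0$, such that the following holds. If $0<h\le1$, $\partial_su+\mathscr L_su=0$ on $[t,t+h]\times\R^{2d}$ and $|\T_h(z-z')|\le1$, then
\begin{equation}\label{holder}
|u(t,z)-u(t,z')|\le C|\T_h(z-z')|^\gamma\sup\big\{|u(t+s,y)|:0\le s\le h,\ |\T_h(y-\theta_sz)|\le2\big\}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{lemma}\label{stab}
Let $a,b$ be Borel functions satisfying \eqref{ell}. Let $Z^n$ be kinetic It\^o processes starting from $(s,z)$, with coefficients $a^n_t,b^n_t$ such that
\[
\E\int_s^T\big(|a^n_t-a(t,Z^n_t)|+|b^n_t-b(t,Z^n_t)|\big)\dd t\to0\qquad\text{for all }T>s.
\]
Then the laws of $Z^n$ are tight, and every limit point is a weak solution of \eqref{sde}.
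\end{lemma}

\begin{proof}
Tightness follows from \eqref{tail}. A limit law inherits \eqref{kry}, first for continuous $f$ and then for Borel $f$. Consider the martingale identity for a test function in $C_c^\infty(\R^{2d})$, and replace $a,b$ in it by bounded continuous functions that are close to them in $L^{m_0}_{\rm loc}$. By \eqref{kry} the error is small, uniformly in $n$ and in the limit. With continuous coefficients the identity passes to the limit. Hence the limit law solves the martingale problem.
\end{proof}

\begin{lemma}\label{ref}
Assume {\bf (H$_0$)}. From every starting point there is a weak solution satisfying \eqref{gauss}. Suppose moreover that $b=0$, and let $0<T_1\le T$ and $0\le f\in C_c^\infty(\R^{2d})$. Then there is a bounded continuous function $u\ge0$ on $[0,T_1]\times\R^{2d}$, with $u(T_1,\cdot)=f$, such that:
\begin{enumerate}[\rm(a)]
\item from every $(s,z)$ there is a weak solution with $\E u(t,Z_t)=u(s,z)$ for all $t\in[s,T_1]$;
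\item $\int u(s,z)\dd z\le C(d,\kappa_0,T)\int f$ for all $s\le T_1$;
\item $u-\ell$ satisfies \eqref{holder} for every affine function $\ell=\ell(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_k,b_k$ be mollifications of $a,b$ in all variables, after extension by $(I,0)$ to negative times. They satisfy {\bf (H$_0$)}. By \eqref{kry} and Lemma \ref{stab}, the corresponding solutions $Z^k$ converge in law along a subsequence to a weak solution, which inherits \eqref{gauss}.

For $b=0$, put $u_k(s,z)=\E_{s,z}f(Z^k_{T_1})$. These functions are locally equicontinuous by \eqref{holder}, \eqref{tail} and the Markov property. Let $u$ be a locally uniform limit along a subsequence. Passing to a further subsequence, which depends on $(s,z)$, gives (a). Property (b) follows from the upper bound in \eqref{gauss}. Property (c) holds because $u_k-\ell$ solves the same equation as $u_k$.
\end{proof}

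\section{Velocity averaging and Gaussian approximation}

In this section and the next we assume the hypotheses of Theorem \ref{main1}, with $b=0$. Since $a$ is bounded, we may suppose that $p\ge2$ and $\beta\le1$. Fix $0<t_0<T$ and $R>0$, and put
\[
D:=[t_0,T]\times\{|z|\le R\}.
\]
Constants may depend on $D$ and on $a$.

Choose $\chi\in C_c^\infty((0,\infty)\times\R^{2d};[0,1])$ equal to $1$ near $D$, and set $\tilde a:=I+\chi(a-I)$. Then $\tilde a$ is bounded, uniformly elliptic and Lipschitz in $v$, and
\begin{equation}\label{besov}
\int_{\R^{1+2d}}|\tilde a(t,x+y,v)-\tilde a(t,x,v)|^p\le C|y|^\beta\qquad\text{for all }y\in\R^d.
\end{equation}
Define
\[
\delta:=\tfrac{3\beta-1}5,\qquad m:=\max\{m_0,p+d\},\qquad r_j:=2^{-j},\qquad\lambda_j:=r_j^{3-\delta},\qquad h_j:=r_j^{2+\delta}.
\]
Let $S_j:=\e^{\lambda_j^2\Delta_x}$ and $a_j:=S_{j+1}\tilde a-S_j\tilde a$. These functions satisfy
\begin{equation}\label{ajb}
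|a_j|+\lambda_j|\nabla_xa_j|+|\nabla_va_j|\le C,
\end{equation}
and so does $S_j\tilde a$. We measure resonance by averaging $a_j$ along free trajectories:
\[
g_j(t,z):=\frac1{h_j}\int_0^{h_j}a_j(t+s,\theta_sz)\,\dd s.
\]

\begin{lemma}\label{avg}
For all $j\ge1$, $\int_{\R^{1+2d}}|g_j|^m\le Cr_j^{2+2\delta}$.
\end{lemma}

\begin{proof}
We argue entry by entry. Write
\[
a_j=\lambda_j\dv_x\e^{\lambda_{j+1}^2\Delta_x/2}D_j,\qquad
D_j:=-\lambda_j^{-1}\int_{\lambda_{j+1}^2}^{\lambda_j^2}\nabla_x\e^{(s-\lambda_{j+1}^2/2)\Delta_x}\tilde a\,\dd s.
\]
The function $D_j$ is the convolution of $\tilde a$ in $x$ with the $\lambda_j$-dilate of a fixed Schwartz function of mean zero. So \eqref{besov} gives $\|D_j\|_{L^p}^p\le C\lambda_j^\beta$.

Let $B$ be a ball containing all velocities in the support of $\chi$. For a vector field $F=F(t,x)$ and $v\in B$, put
\[
\cA F(t,x,v):=\frac1{h_j}\int_0^{h_j}\big(\lambda_j\dv_x\e^{\lambda_{j+1}^2\Delta_x/2}F\big)(t+s,x+sv)\,\dd s.
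\]
Clearly $\|\cA F\|_{L^\infty}\le C\|F\|_{L^\infty}$. For all $(\tau,\xi)\in\R^{1+d}$ we have
\[
\lambda_j^2|\xi|^2\e^{-\lambda_{j+1}^2|\xi|^2}\int_B\min\Big\{1,\frac4{h_j^2|\tau+v\cdot\xi|^2}\Big\}\dd v
\le C\,\frac{\lambda_j^2|\xi|^2\e^{-\lambda_{j+1}^2|\xi|^2}}{h_j|\xi|}\le C\frac{\lambda_j}{h_j}.
\]
By Plancherel's theorem in $(t,x)$ and Riesz--Thorin interpolation,
\[
\|\cA F\|^p_{L^p(\R^{1+d}\times B)}\le C\lambda_jh_j^{-1}\|F\|_{L^p}^p.
\]

Now let $\tilde g(t,x,v,w):=h_j^{-1}\int_0^{h_j}a_j(t+s,x+sv,w)\dd s$. For fixed $w$ this equals $\cA[D_j(\cdot,\cdot,w)]$, and $g_j(t,x,v)=\tilde g(t,x,v,v)$. As $\tilde g$ is uniformly Lipschitz in $w$,
\[
|g_j(t,x,v)|^{p+d}\le C\int_{\R^d}|\tilde g(t,x,v,w)|^p\dd w.
\]
The function $g_j$ is bounded and vanishes for $v\notin B$. Hence $\int|g_j|^m\le C\lambda_j^{1+\beta}h_j^{-1}$. Finally,
\[
(3-\delta)(1+\beta)-2-\delta\ge1+3\beta-3\delta=2+2\delta.\qedhere
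\]
\end{proof}

Put $G_n:=\sum_{j\ge n}r_j^{-\delta}|g_j|^m$, so that $\int G_n\le Cr_n^{2+\delta}$. Introduce the cylinders
\[
Q_n(t,z):=\big\{(s,y):|s-t|\le r_n^2,\ |\T_{r_n^2}(y-\theta_{s-t}z)|\le4n\big\},
\]
and the open set of \emph{$n$-regular points}
\[
\cR_n:=\Big\{(t,z):\int_{Q_n(t,z)}G_n<r_n^{4d+2}\Big\}.
\]

\begin{lemma}\label{cover}
Every set $E\subset\cR_n^c$ contains a family of at most $Cr_n^{\delta-4d}$ points $(t_i,z_i)$ such that, for each $(t,z)\in E$, the cylinder $Q_n(t,z)$ meets some $Q_n(t_i,z_i)$.
\end{lemma}

\begin{proof}
A family of points of $E$ with disjoint cylinders has at most $r_n^{-4d-2}\int G_n$ elements. Take a maximal such family.
\end{proof}

Fix $n_0$ such that $\chi=1$ on $Q_n(t,z)$ whenever $n\ge n_0$ and $(t,z)\in D$. Given $(t,z)$ and $n$, write $r=r_n$. We rescale a weak solution and the smoothed coefficient by
\begin{equation}\label{hat}
\hat Z_s:=\T_{r^2}(Z_{t+r^2s}-\theta_{r^2s}z),\qquad\bar a(s):=(S_n\tilde a)(t+r^2s,\theta_{r^2s}z).
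\end{equation}
Then $\hat Z$ is a kinetic It\^o process with diffusion matrix $a(t+r^2s,Z_{t+r^2s})$. Let $\bar P_{s,s'}$ be the transition operators of the Gaussian kinetic process with the deterministic diffusion matrix $\bar a(s)$. Let $\cH$ be the class of functions on $\R^{2d}$ with
\[
|F(y)|\le1+|y|^2,\qquad|F(y)-F(y')|\le(1+|y|^2)|y-y'|^\gamma\quad\text{for }|y-y'|\le1.
\]

\begin{lemma}\label{ga}
There are $\alpha,C>0$ with the following property. Let $n\ge n_0$, $(t,z)\in D\cap\cR_n$ and $-1\le s<s'\le1$. Let $Z$ be any weak solution started at time $t+r_n^2s$ from a point for which $y:=\hat Z_s$ satisfies $|y|\le n$. Then
\[
|\E F(\hat Z_{s'})-\bar P_{s,s'}F(y)|\le Cr_n^\alpha\qquad\text{for all }F\in\cH.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $A_\tau:=\int_s^\tau\big(a(t+r^2\rho,Z_{t+r^2\rho})-\bar a(\rho)\big)\dd\rho$. We claim that
\begin{equation}\label{Asmall}
\E\sup_{s\le\tau\le1}|A_\tau|\le Cr^{\delta/m}.
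\end{equation}
Let $\mathcal E$ be the event that the path stays in $Q:=Q_n(t,z)$ up to time $t+r^2$. Since $|\theta_hy|\le3n$ for $0\le h\le2$, \eqref{tail} gives $\PP(\mathcal E^c)\le C\e^{-cn^2}$. As $A$ is bounded, it suffices to work on $\mathcal E$.

On $Q$ we have $a=S_n\tilde a+\sum_{j\ge n}a_j$ almost everywhere. By \eqref{kry}, this identity almost surely holds along the path at almost every time. By \eqref{ajb}, the term $S_n\tilde a$ differs from $\bar a$ on $Q$ by at most $Cn(r^3/\lambda_n+r)\le Cnr^\delta$.

Fix $j\ge n$. For any $t_1<t_2$,
\[
\bigg|\int_{t_1}^{t_2}a_j(\tau,Z_\tau)\dd\tau-\int_{t_1}^{t_2}\frac1{h_j}\int_0^{h_j}a_j(\tau+\rho,Z_{\tau+\rho})\,\dd\rho\,\dd\tau\bigg|\le Ch_j\le Cr^2r_j^\delta.
\]
For $0\le\rho\le h_j$, \eqref{tail} and \eqref{ajb} give
\[
\E|a_j(\tau+\rho,Z_{\tau+\rho})-a_j(\tau+\rho,\theta_\rho Z_\tau)|\le C(h_j^{3/2}\lambda_j^{-1}+h_j^{1/2})\le Cr_j^\delta.
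\]
Therefore the contribution of $a_j$ to $\E(\1_{\mathcal E}\sup|A|)$ is at most
\[
Cr_j^\delta+r^{-2}\E\int_{t+r^2s}^{t+r^2}(\1_Q|g_j|)(\tau,Z_\tau)\dd\tau
\le Cr_j^\delta+C\Big(r^{-4d-2}\int_Q|g_j|^m\Big)^{1/m}\le Cr_j^{\delta/m}.
\]
Here we used \eqref{kry} and then $n$-regularity. Summing over $j\ge n$ proves \eqref{Asmall}.

\emph{Step 2.} Let $F_\eta$ be a mollification of $F$ at scale $\eta\le1$, and put $U(\tau,\cdot):=\bar P_{\tau,s'}F_\eta$. Then
\[
|F-F_\eta|\le\eta^\gamma(1+|\cdot|^2),\qquad|\nabla^kU|\le C\eta^{-k}(1+|\cdot|^2)\quad(k\le4).
\]
Put $\Psi_\tau:=\nabla_v^2U(\tau,\hat Z_\tau)$. By It\^o's formula and integration by parts,
\[
\E F_\eta(\hat Z_{s'})-U(s,y)=\frac12\E\int_s^{s'}\Psi_\tau:\dd A_\tau=\frac12\E\Big(\Psi_{s'}:A_{s'}-\int_s^{s'}A_\tau:\dd\Psi_\tau\Big).
\]
By the backward equation for $U$, the drift of the semimartingale $\Psi$ is bounded by $C\eta^{-4}(1+|\hat Z_\tau|^3)$. Since $A$ is bounded, \eqref{Asmall}, \eqref{tail} and the Cauchy--Schwarz inequality yield
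\[
|\E F(\hat Z_{s'})-\bar P_{s,s'}F(y)|\le Cn^3\big(\eta^\gamma+\eta^{-4}r^{\delta/(2m)}\big).
\]
Take $\eta=r^{\delta/(10m)}$ and $\alpha=\gamma\delta/(20m)$.
\end{proof}

\section{Well-posedness above the threshold}

For $n_0\le J\le n\le\infty$, put $\cR_{J,n}:=D\cap\bigcap_{J\le i<n}\cR_i$. We iterate Lemma \ref{ga} over scales twice. The first iteration bounds the probability that an arbitrary solution comes close to a regular point.

\begin{lemma}\label{forward}
Let $Z$ be a weak solution started at a time $s_0<t_0$. Let $J\ge n_0$ satisfy $r_J^2<t_0-s_0$, and let $\nu>0$. There is $C=C(J,\nu)$ such that for all $n\ge J$, $(t,z)\in\cR_{J,n}$ and $L\ge1$,
\[
\PP\big(|\T_{r_n^2}(Z_{t-r_n^2}-\theta_{-r_n^2}z)|\le L\big)\le CL^{4d}r_n^{4d-\nu}.
\]
\end{lemma}

\begin{proof}
Let $\phi(y)=(1+|y|^2)^{-2d}$, and put
\[
\Phi_i:=\phi\big(\T_{r_i^2}(Z_{t-r_i^2}-\theta_{-r_i^2}z)\big).
\]
Fix $\varrho=2^{-k}$ with $k\ge1$, and set $F:=\phi\circ\T_{\varrho^2}$. In the variables \eqref{hat} at level $i$, we have $\Phi_i=\phi(\hat Z_{-1})$ and $\Phi_{i+k}=F(\hat Z_{-\varrho^2})$. Moreover,
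\begin{equation}\label{Fb}
\int F=C\varrho^{4d},\qquad F(y)\le\min\{1,\varrho^{4d}|y|^{-4d}\}.
\end{equation}
We claim that there are $C_1$ independent of $k$, and $i_0=i_0(k)$, such that
\begin{equation}\label{fstep}
\E\Phi_{i+k}\le C_1\varrho^{4d}\,\E\Phi_i\qquad\text{for }\max\{J,i_0\}\le i<n.
\end{equation}
Condition on the past at rescaled time $-1$, and write $y=\hat Z_{-1}$ and $y'=\theta_{1-\varrho^2}y$. Note that $|y'|\ge|y|/2$.

Suppose first that $|y|\le i$. The kernel of $\bar P_{-1,-\varrho^2}$ is at most $C\e^{-c|\cdot-y'|^2}$. Split the integral according to whether the distance to $y'$ exceeds $|y|/4$. Then \eqref{Fb} gives $\bar P_{-1,-\varrho^2}F(y)\le C\varrho^{4d}\phi(y)$. By Lemma \ref{ga}, the conditional expectation of $\Phi_{i+k}$ differs from this quantity by at most $C_kr_i^\alpha$. For large $i$, this error is less than $\varrho^{4d}(1+i^2)^{-2d}\le\varrho^{4d}\phi(y)$.

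Suppose next that $|y|>i$. By \eqref{tail} and \eqref{Fb}, the conditional expectation is at most $C\e^{-c|y|^2}+C\varrho^{4d}|y|^{-4d}$. For large $i$, this is at most $C'\varrho^{4d}\phi(y)$ with $C'$ independent of $k$. This proves \eqref{fstep}.

Choose $k$ so that $C_1\le2^{k\nu}$. Iterating \eqref{fstep} and using $\Phi_i\le1$, we obtain $\E\Phi_n\le Cr_n^{4d-\nu}$. Markov's inequality completes the proof.
\end{proof}

The second iteration shows that the function $u$ of Lemma \ref{ref} has almost two derivatives at regular points. This is enough to make it a martingale along every solution, as long as the solution stays at such points.

\begin{lemma}\label{backward}
Let $u$ be as in Lemma \ref{ref}, and let $T'<T_1$ and $J\ge n_0$. There is $C$ such that for all large $n$, all $(t,z)\in\cR_{J,\infty}$ with $t\le T'$, and every weak solution from $(t,z)$,
\[
\big|\E u(t+r_n^2/2,Z_{t+r_n^2/2})-u(t,z)\big|\le Cr_n^{2+\alpha/2}.
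\]
\end{lemma}

\begin{proof}
Consider $n\ge J$ with $r^2=r_n^2\le T_1-T'$. For $y=(x,v)$ and $0\le s\le1$, put
\[
\hat u(s,y):=r^{-2}u(t+r^2s,\theta_{r^2s}z+\T_{r^2}^{-1}y),\qquad\omega(y):=|v|^2+|x|^{2/3}.
\]
Define
\[
\Theta_n:=\inf_\ell\sup_y\frac{|\hat u(1,y)-\ell(v)|}{1+\omega(y)}\le r^{-2}\|u\|_\infty,
\]
where $\ell$ ranges over affine functions. Take any $\Theta>\Theta_n$ and an $\ell$ for which the supremum is at most $\Theta$. Put $w:=(\hat u-\ell)/\Theta$.

The process $\ell(\hat V)$ is a martingale along every solution. So Lemma \ref{ref}(a) and \eqref{tail} give
\begin{equation}\label{wb}
|w(s,y)|\le C(1+\omega(y)),\qquad0\le s\le1.
\end{equation}
By Lemma \ref{ref}(c), the function $F:=w(\frac12,\cdot)$ then lies in a fixed multiple of $\cH$.

Apply Lemma \ref{ga} on $[0,\frac12]$ to the given solution and to the solution of Lemma \ref{ref}(a). Subtracting the two estimates and letting $\Theta\downarrow\Theta_n$, we get
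\begin{equation}\label{onestep}
\big|\E u(t+r^2/2,Z_{t+r^2/2})-u(t,z)\big|\le Cr^{2+\alpha}\Theta_n.
\end{equation}
It remains to prove that $\Theta_n\le Cr_n^{-\alpha/2}$.

Let $\varrho=2^{-k}$ with $k\ge1$, and put $\bar F:=\bar P_{\varrho^2,1/2}F$. The time gap is at least $\frac14$. Hence $\bar F$ and its derivatives up to order two are bounded on the unit ball, uniformly in $k$. With $\ell'(v):=\bar F(0)+\nabla_v\bar F(0)\cdot v$, we thus have
\[
|\bar F(y)-\ell'(v)|\le C\omega(y)\qquad\text{for }|y|\le1.
\]
Apply Lemma \ref{ga} to the solutions of Lemma \ref{ref}(a) started at rescaled time $\varrho^2$. For $|y|\le1$ and $n\ge n_1(k)$, it gives
\[
|w(\varrho^2,y)-\bar F(y)|\le Cr^\alpha\le\varrho^2.
\]
For $|y|>1$, \eqref{wb} gives $|w(\varrho^2,y)-\ell'(v)|\le C\omega(y)$ directly. Altogether,
\[
|w(\varrho^2,y)-\ell'(v)|\le C_1(\varrho^2+\omega(y))\qquad\text{for all }y,
\]
with $C_1$ independent of $k$. Since $\omega(\T_{\varrho^2}^{-1}y)=\varrho^2\omega(y)$, this says that $\Theta_{n+k}\le C_1\Theta_n$. Choose $k$ with $C_1\le2^{k\alpha/2}$ and iterate.
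\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Existence and \eqref{gauss} are contained in Lemma \ref{ref}. By Girsanov's theorem, it suffices to prove uniqueness for $b=0$.

Let $Z$ be any weak solution from $(s_0,z_0)$, and let $T>s_0$. By Lemma \ref{ito}, we may choose $t_0\in(s_0,T)$ arbitrarily close to $s_0$ such that $Z_{t_0}$ has a density $\rho_0$. Fix $R$, and let $J\ge n_0$ satisfy $r_J^2<t_0-s_0$. Define the stopping times
\[
\tau_n:=\inf\{t\ge t_0:(t,Z_t)\notin\cR_n\},\qquad\zeta:=T\wedge\inf\{t\ge t_0:|Z_t|\ge R\},\qquad\tau:=\zeta\wedge\inf_{n\ge J}\tau_n.
\]
Let $\Omega_n$ be the event that $|\T_{r_n^2}(Z_{s'}-\theta_{s'-s}Z_s)|\le n$ for all $s,s'\in[s_0,T+1]$ with $|s-s'|\le4r_n^2$. By \eqref{tail}, $\PP(\Omega_n^c)\le C4^n\e^{-cn^2}$.

Suppose that $\Omega_n$ occurs, and that $Q_n(t',Z_{t'})$ meets $Q_n(t,z)$, where $t,t'\in[t_0,T]$. Then $|t-t'|\le2r_n^2$, and the triangle inequality gives
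\begin{equation}\label{near}
|\T_{r_n^2}(Z_s-\theta_{s-t}z)|\le Cn\qquad\text{for all }s\ge s_0\text{ with }|s-t|\le2r_n^2.
\end{equation}

\emph{Step 1: the martingale property up to $\tau$.} Let $T_1\in[t_0,T]$, and let $u$ be as in Lemma \ref{ref}. We claim that
\begin{equation}\label{mart}
\E\big[u(\tau\wedge T_1,Z_{\tau\wedge T_1})\,\big|\,\sF_{t_0}\big]=u(t_0,Z_{t_0}).
\end{equation}
We may assume $T_1>t_0$. Fix $T'\in(t_0,T_1)$, and consider the grid $t^k=t_0+kr_n^2/2$. On $\{t^k<\tau\wedge T'\}$ we have $(t^k,Z_{t^k})\in\cR_{J,\infty}$. By Lemma \ref{backward}, the conditional mean of the next increment of $u(t,Z_t)$ is then $O(r_n^{2+\alpha/2})$. There are $O(r_n^{-2})$ such increments. Summing them and letting $n\to\infty$, then $T'\uparrow T_1$, proves \eqref{mart}, because $u$ is bounded and continuous.

\emph{Step 2: on $\{\tau<\zeta\}$, almost surely $\tau=\tau_n$ for some $n\ge J$.} If this fails, then for infinitely many $n$ we have $\tau_n<\zeta\wedge\min_{J\le i<n}\tau_i$. For each such $n$ the path visits the set $E_n:=\cR_{J,n}\setminus\cR_n$.

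Apply Lemma \ref{cover} to $E_n$. Then use \eqref{near} at the times $t_i-r_n^2$, and Lemma \ref{forward} with $\nu=\delta/2$. The probability of visiting $E_n$ is found to be at most
\[
\PP(\Omega_n^c)+C_J\,r_n^{\delta-4d}\,n^{4d}\,r_n^{4d-\delta/2}.
\]
This is summable in $n$, and the Borel--Cantelli lemma proves the claim.

\emph{Step 3: $\PP(\tau<\zeta)\to0$ as $J\to\infty$.} The constant in Step 2 depends on $J$, and we now remove this dependence. Let $\Omega':=\{\rho_0(Z_{t_0})\le M\}$. For $s\in[t_0,T]$ and $0\le f\in C_c^\infty$, use \eqref{mart} with $T_1=s$, together with $u\ge0$ and Lemma \ref{ref}(b). We get
\[
\E\big[f(Z_s);\ \Omega',\ \tau\ge s\big]\le\E\big[u(t_0,Z_{t_0});\ \Omega'\big]\le CM\int f.
\]
So on $\Omega'\cap\{\tau\ge s\}$ the law of $Z_s$ has a density bounded by $CM$, where $C$ does not depend on $J$.

Let $(t_i,z_i)$ be the family that Lemma \ref{cover} provides for $D\setminus\cR_n$, and put $s_i:=\max\{t_0,t_i-2r_n^2\}$. Suppose that $\Omega_n$ occurs and $\tau=\tau_n<\zeta$. Then for some $i$ we have $\tau\ge s_i$, and by \eqref{near} the point $Z_{s_i}$ lies in a deterministic set of volume $Cn^{2d}r_n^{4d}$. Together with Step 2, this gives
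\[
\PP(\Omega',\ \tau<\zeta)\le C\sum_{n\ge J}\big(4^n\e^{-cn^2}+Mn^{2d}r_n^\delta\big).
\]
Let $J\to\infty$ and then $M\to\infty$.

\emph{Step 4: conclusion.} Take $T_1=T$ in \eqref{mart}. Letting $J\to\infty$ and then $R\to\infty$ gives $\E f(Z_T)=\E u(t_0,Z_{t_0})$. Letting $t_0\downarrow s_0$ gives $\E f(Z_T)=u(s_0,z_0)$. Thus, for every starting point, all weak solutions have the same one-time marginals. This implies uniqueness in law \cite[Section 6.2]{SV79}.
\end{proof}

\section{Non-uniqueness below the threshold}

We work in dimension one until the last subsection. Notation is local to this section, and $I:=[-\frac12,\frac12]$.

The coefficient will be small except on thin ``hot spots'', which give a large random kick to a particle that crosses them. In front of each hot spot we place rows of smaller ones. Suppose that the particle can double or halve its chance of hitting the smaller spots. To dodge the large spot, it seeks kicks when it is on a collision course and avoids them otherwise. To hit the large spot, it does the opposite. We show that this again doubles or halves the chance of a hit. A choice made at an arbitrarily small scale therefore remains visible at scale one.

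\subsection{A model jump process}

For $q\ge1$, $t\in[-2,-1]$ and a standard Gaussian variable $\xi$, put
\[
\cG_tu(y):=\E u(y+tq\xi)-u(y).
\]

\begin{lemma}\label{jump}
There are $q\ge1$, functions $c_\pm:\R\to[\frac12,2]$, and functions $0\le u_\pm\in C_b^2([-2,-1]\times\R)$ such that $\partial_tu_\pm+c_\pm\cG_tu_\pm=0$ and
\[
u_+(-1,\cdot)\le\1_I\le u_-(-1,\cdot),\qquad\int u_+(-2,y)\dd y>2,\qquad\int u_-(-2,y)\dd y<\tfrac12.
\]
\end{lemma}

\begin{proof}
Let $c_0=\frac12$ for the sign $+$ and $c_0=2$ for the sign $-$. Choose a smooth $c:\R\to[\frac12,2]$ equal to $c_0$ on $[-1,1]$ and to $1/c_0$ outside $[-2,2]$. Choose $0\le f\in C_c^\infty(-1,1)$ with $|\int f-1|\le\frac1{100}$, lying below $\1_I$ for the sign $+$ and above it for the sign $-$.

Let $u$ solve the backward equation with $u(-1,\cdot)=f$. This is a linear ordinary differential equation in $C_b^2\cap L^1$. It preserves positivity, since $c\,\cG_t$ generates a jump process.

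Let $\rho$ be the bounded solution of $\partial_t\rho=\cG_t(c\rho)$ with $\rho(-2,\cdot)=1$. Since $\cG_t$ is symmetric, $\int u(-2,y)\dd y=\int f(y)\rho(-1,y)\dd y$. The function $w:=c\rho-1/c_0$ solves $\partial_tw=c\,\cG_tw$, so $\|w(t)\|_{L^1}\le6\e^4$. Hence $\cG_tw=-w+O(1/q)$ uniformly. On $[-1,1]$ this gives $\partial_t\rho=1/c_0-c_0\rho+O(1/q)$, and therefore
\[
\rho(-1,y)=\e^{-c_0}+c_0^{-2}(1-\e^{-c_0})+O(1/q).
\]
The main term exceeds $2.17$ for $c_0=\frac12$ and is less than $0.36$ for $c_0=2$. Take $q$ large.
\end{proof}

\subsection{The coefficient}

Fix $q$ and $u_\pm$. We shall choose, in this order, large constants $B$ and $L$, a small $\eps\in(0,1)$, a large $M$, and a large integer $N$. Put
\[
\mu:=\frac MN,\qquad h:=\frac N{M^2},\qquad Q:=\frac q\mu,\qquad\tau:=N^{-5},\qquad K:=\frac Q{\sqrt\tau},\qquad\zeta:=N^{-2},\qquad\eta:=N^{-10}.
\]
Let $\varphi$ be smooth, with $\1_I\le\varphi\le\1_{[-\frac12-\zeta,\frac12+\zeta]}$.

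A \emph{row}, described in its own coordinates, consists of the time interval $[1-h,1]$ and a nonempty family of lines $t\mapsto x_i+v_it$. These lines are required to stay at mutual distance at least $N/2$ for $t\in[-2,1]$. We call the $x_i$ the \emph{centers} of the row. Its \emph{profile} is
\[
K\1_{[0,\tau)}(t)\sum_i\varphi(x-x_i-v_it).
\]

Every row has $N$ \emph{children}. For $0\le k\le N$ put $s_k:=-2+k/N$, and for $k<N$ put $t_k:=s_{k+1}-\mu^2$. The $k$-th child has the own coordinates
\[
t'=(t-t_k)/\mu^2,\qquad x'=x/\mu^3,\qquad v'=v/\mu.
\]
Since $\mu^2h=1/N$, it occupies the interval $[s_k,s_{k+1}]$ of its parent. In the coordinates of the parent, its lines are
\begin{equation}\label{lines}
t\mapsto x_i+\Big(v_i+\frac{j\mu^3N}{t_k}\Big)t,\qquad j\in\Z,\quad|j|\mu^3\le\tfrac1{16},
\end{equation}
for all $i$. Thus they all point at centers of the parent.

Let us check that a child is a row. For $t'\in[-2,1]$ we have $t/t_k\in[\frac12,2]$. Lines \eqref{lines} with the same $i$ are then at least $\mu^3N/2$ apart. Each is within $N/8$ of the $i$-th parent line, so those with different $i$ are at least $N/4$ apart.

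The \emph{root}, of level $0$, is the row with the lines $x=iN$, $i\in\Z$. Its descendants of level $n$ are $N^n$ rows, whose time intervals have total length
\begin{equation}\label{short}
h(N\mu^2)^n=h(M^2/N)^n\longrightarrow0.
\end{equation}
Let $H^{(n)}(t,x)$ be the sum of their profiles, written in the coordinates of the root. Define
\[
\sigma_*:=\eps+\sum_{n\ge0}H^{(n)}.
\]
Different profiles have disjoint time supports. Hence $\eps\le\sigma_*\le\eps+K$, and $\sigma_*(t,\cdot)\in C_b^\infty$ for each $t$.

\begin{lemma}\label{reg}
If $\beta<\frac13$ and $N$ is large, then $\int_{1-h}^1\|\sigma_*(t,\cdot)\|_{C^\beta}\dd t<\infty$. Moreover, $\|\sigma_*(\cdot+y)-\sigma_*\|_{L^1(E)}\le C_E|y|^\beta$ for bounded $E\subset\R^2$ and $y\in\R^2$ with $|y|\le1$.
\end{lemma}

\begin{proof}
Here constants may depend on $N$ but not on $n$. By \eqref{lines}, all slopes are at most $\sum_n\mu^nN/16\le N/8$ in the coordinates of the root. The function $H^{(n)}$ is supported on $N^n$ time intervals of total length at most $(N\mu^2)^n$. Inside these intervals, $|\nabla_{t,x}H^{(n)}|\le C\mu^{-3n}$. Hence
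\[
\int\|H^{(n)}(t,\cdot)\|_{C^\beta}\dd t\le C(N\mu^{2-3\beta})^n.
\]
Including the $2N^n$ jumps in time, the total variation of $H^{(n)}$ on a bounded set is at most $C(N\mu^2)^n\mu^{-3n}$. Therefore
\[
\|H^{(n)}(\cdot+y)-H^{(n)}\|_{L^1(E)}\le C_E(N\mu^2)^n\min\{1,\mu^{-3n}|y|\}\le C_E(N\mu^{2-3\beta})^n|y|^\beta.
\]
Finally, $N\mu^{2-3\beta}=M^{2-3\beta}N^{3\beta-1}<1$ for large $N$.
\end{proof}

\subsection{Propagation of a choice through the scales}

Fix a depth $n\ge1$ and a sign for the root. Given a path $(X,V)$, we assign a sign $\fs$ and an event $\cK$ to each row of level at most $n$. In the own coordinates of the row, put
\[
Y_t:=X_t-tV_t.
\]
This is the position at time $0$ predicted by free flight.

\emph{Rows of level less than $n$.} Put $\cK:=\{X_0\in\bigcup_i(x_i+I)\}$. Let $x_{i_*}$ be the center nearest to $Y_{-2}$, with ties broken to the left, and put $y_t:=Y_t-x_{i_*}$. The $k$-th child receives the sign $+$ if
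\begin{equation}\label{rule}
\fs\cdot(\cG_{s_k}u_\fs)(s_k,y_{s_k})\ge0,
\end{equation}
and the sign $-$ otherwise.

\emph{Rows of level $n$.} Put $\cK:=\{X_0\in3I+N\Z\}$ if $\fs=+$, and $\cK:=\emptyset$ if $\fs=-$.

On the time interval of each row of level $n$, put $H_t:=K\1_\cK\1_{[0,\tau)}(t)$, in the own time of that row. At all other times, put $H_t:=\sigma_*(t,X_t)-\eps$. Then $H$ is a nonanticipating functional of the path.

We call a process on $[1-h,1]$ \emph{admissible} if
\begin{equation}\label{adm}
\dd X_t=V_t\dd t,\qquad\dd V_t=\vartheta_t(\eps+H_t)\dd W_t,
\end{equation}
where $\vartheta$ is progressively measurable and $|\vartheta-1|\le\eta$. The factor $\vartheta$ is needed only for part (ii) of Theorem \ref{main2}. Equation \eqref{adm} has the same form in the own coordinates of every row, and $\dd Y_t=-t\,\dd V_t$.

Let $\cJ:=[Y_{1-h}-\mu^{-3},Y_{1-h}+\mu^{-3}]$. We say that a row is \emph{aligned} if the following two conditions hold.
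\begin{itemize}
\item The centers in $\cJ$ are exactly the points of $\cJ\cap(c+N\Z)$, for some $c$.
\item The slopes of the corresponding lines satisfy $|v_i-V_{1-h}|\le N/100$.
\end{itemize}
The sign and the alignment of a row are known at its initial time. We write $\E_t,\PP_t$ for conditioning on the past at the own time $t$, and $\E_*,\PP_*$ for conditioning at $t=1-h$.

\begin{proposition}\label{induct}
One can choose $B,\eps,M$ so that the following holds for all large $N$. For every depth $n$, every admissible process and every row of level at most $n$, in its own coordinates:
\begin{enumerate}[\rm(A)]
\item $\E_*\int_{1-h}^1H_t^2\dd t\le BQ^2/N$ and $\PP_*(\cK)\le B/N$;
\item if the row is aligned, then $\E_*\int_{1-h}^1|\vartheta_tH_t-K\1_\cK\1_{[0,\tau)}(t)|^2\dd t\le\eps^2\mu^{-2}/N$;
\item if the row is aligned, then $\PP_*(\cK)\ge2/N$ when $\fs=+$, and $\PP_*(\cK)\le1/(2N)$ when $\fs=-$.
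\end{enumerate}
\end{proposition}

\begin{proof}
We use downward induction on the level. The symbols $O$ and $o$ refer to $N\to\infty$ with the other parameters fixed. They are uniform in the depth, the row and the process. The constants $C_0,C_1$ are absolute, and $C$ depends only on $q,u_\pm,B$.

\emph{Step 1: free flight.} On $[1-h,-2]$ we have $H=0$. Given the past at time $1-h$, it follows that for $t\in[0,1]$,
\begin{equation}\label{free}
X_{-2}+(t+2)V_{-2}=G_t+R_t,\qquad\E_*R_t^2=O(N^{-16}),
\end{equation}
where $G_t$ is Gaussian with standard deviation of order $N^{3/2}$. Here $G_t$ is obtained by replacing $\vartheta$ with $1$. Reduced modulo $N$, it has density $(1+o(1))/N$ uniformly.

For a row of level $n$, the same description applies to $X_0$, since $H=0$ before time $0$. So $\PP_*(\cK)=(3+o(1))/N$ if $\fs=+$. Properties (A)--(C) follow for these rows, provided $B\ge4$.

From now on we consider a row of level less than $n$ whose children satisfy (A)--(C). In passing from a child to its parent, integrals in time are multiplied by $\mu^2$. Hence
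\begin{equation}\label{screen}
\E_{s_k}\int_{s_k}^{s_{k+1}}H_t^2\dd t\le\frac{Bq^2}N,\qquad\E_{-2}\big(\langle V\rangle_0-\langle V\rangle_{-2}\big)\le C_0Bq^2.
\end{equation}

\emph{Step 2: proof of {\rm(A)}.} Fix $t\in[0,\tau]$. Put $S:=\{x_i+v_it\}_i$ and $\hat X:=X_{-2}+(t+2)V_{-2}$. The interval $[0,\tau]$ contributes only $O(\tau^2Q^2)$ to $\E_{-2}|X_t-\hat X|^2$. So by \eqref{screen}, this expectation is at most $C_0Bq^2$, after enlarging $C_0\geq 1$. Chebyshev's inequality gives
\[
\PP_{-2}(\dist(X_t,S)\le1)\le g(\hat X),\qquad g:=\min\big\{1,\,4C_0Bq^2\dist(\cdot,S)^{-2}\big\}.
\]
The set $S$ is $N/2$-separated. Hence the sum of the density of $G_t$ over any translate of $S$ is at most an absolute constant times $1/N$. Since $g$ is Lipschitz, \eqref{free} yields
\[
\PP_*(\dist(X_t,S)\le1)\le C_1q\sqrt B/N.
\]
Fix $B:=\max\{4,4C_1^2q^2\}$. The last bound is then at most $B/(2N)$. The case $t=0$ bounds $\PP_*(\cK)$. Moreover,
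\[
\E_*\int_{1-h}^1H_t^2\dd t\le Bq^2+\frac{BQ^2}{2N}\le\frac{BQ^2}N,
\]
because $Q^2/N\to\infty$.

\emph{Step 3: proof of {\rm(B)}.} On $[-1,0]$ we have $H=0$. So, given the past at time $-1$, $X_0$ is Gaussian with variance $\eps^2/3$, up to an error of order $\eta$ in $L^2$. Hence
\begin{equation}\label{edge}
\PP_*\big(X_0\text{ is within }2\zeta\text{ of an endpoint of some }x_i+I\big)=O(N^{-2}).
\end{equation}
By (A), \eqref{screen} and the inequalities of Chebyshev and Doob, the events
\[
\{|X_0-Y_{1-h}|>\mu^{-3}/2\}\qquad\text{and}\qquad\Big\{\sup_{t\le\tau}|V_t-V_{1-h}|>N^2\Big\}
\]
have conditional probability $O(N^{-3})$.

Suppose that the row is aligned and that none of these three events occurs. During $[0,\tau]$, the particle then moves by less than $\zeta$ relative to the lines through the centers on either side of $X_0$. Lines do not cross, so $H_t=K\1_\cK$ throughout $[0,\tau)$. The expectation in (B) is therefore at most
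\[
2Bq^2+CQ^2\big(\eta^2+O(N^{-2})\big)=O(1).
\]
Since $\mu^{-2}/N=h\to\infty$, this proves (B).

\emph{Step 4: alignment of the children.} Assume that the row is aligned. Let
\[
\cA:=\big\{|Y_{-2}-Y_{1-h}|\le\mu^{-3}/4,\ |V_{-2}-V_{1-h}|\le N/100\big\}.
\]
Chebyshev's inequality and the exponential martingale inequality give $\PP_*(\cA^c)=O(N^{-3})$. On $\cA$ we have $|V_{-2}-v_{i_*}|\le N/50$, and $y_{-2}$ is the reduction of $Y_{-2}-c$ modulo $N$. By \eqref{free}, uniformly over intervals $E\subset[-N/2,N/2]$,
\begin{equation}\label{equi}
\PP_*(\cA,\ y_{-2}\in E)=(1+o(1))|E|/N+O(N^{-3}).
\end{equation}

We claim that the $k$-th child is aligned whenever
\begin{equation}\label{window}
|y_{s_k}|\le M/200\qquad\text{and}\qquad|V_{s_k}-v_{i_*}|\le N/40.
\end{equation}
In the coordinates of the parent, the interval $\cJ$ of this child is $[\hat Y-1,\hat Y+1]$, where
\[
\hat Y=x_{i_*}+y_{s_k}+t_kV_{s_k}.
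\]
Under \eqref{window}, this interval lies within $N/16$ of $x_{i_*}+v_{i_*}t_k$. By \eqref{lines}, the centers of the child that lie in it form a full progression of step $\mu^3N$, and they all come from the index $i_*$. The line through such a center $x'$ has slope $(x'-x_{i_*})/t_k$. For $M\ge200$ we have
\[
\Big|\frac{x'-x_{i_*}}{t_k}-V_{s_k}\Big|=\frac{|x'-\hat Y+y_{s_k}|}{|t_k|}\le1+\frac M{200}\le\frac{\mu N}{100}.
\]
This proves the claim.

Let $M\ge400L$. By \eqref{screen} and Chebyshev's inequality, we conclude that on $\cA\cap\{|y_{-2}|\le L\}$,
\begin{equation}\label{misal}
\PP_{-2}(\text{the $k$-th child is not aligned})\le C/M^2.
\end{equation}

\emph{Step 5: comparison with the jump process.} Write $u=u_\fs$ and
\[
\Delta_k:=\E_{s_k}u(s_{k+1},y_{s_{k+1}})-u(s_k,y_{s_k}).
\]
The process $y$ is a martingale, so \eqref{screen} always gives $|\Delta_k|\le C/N$.

Now suppose that the $k$-th child is aligned, and denote its event by $\cK_k$. Put
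\[
\xi_k:=\frac{W_{t_k+\mu^2\tau}-W_{t_k}}{\mu\sqrt\tau}.
\]
This is a standard Gaussian variable, independent of the past at time $t_k$ and hence of $\cK_k$. Since $K\mu\sqrt\tau=q$, properties (A) and (B) of the child give
\[
y_{s_{k+1}}-y_{s_k}=J_k+R_k,\qquad J_k:=-s_kq\1_{\cK_k}\xi_k,\qquad\E_{s_k}R_k=0,\qquad\E_{s_k}R_k^2\le C\eps^2/N.
\]
Expand $u(s_k,\cdot)$ to first order in $R_k$ at the point $y_{s_k}+J_k$. Off $\cK_k$ we have $J_k=0$, and $R_k$ is centered. So the mean of the linear term is at most
\[
C\big(\PP_{s_k}(\cK_k)\,\E_{s_k}R_k^2\big)^{1/2}\le C\eps/N
\]
in absolute value. The remainder has mean at most $C\eps^2/N$. The increment in time contributes $N^{-1}\partial_tu(s_k,y_{s_k})+O(N^{-3/2})$. Using the equation for $u$, we obtain
\[
\Big|\Delta_k-\Big(\PP_{s_k}(\cK_k)-\frac{c_\fs(y_{s_k})}N\Big)(\cG_{s_k}u)(s_k,y_{s_k})\Big|\le\frac{C\eps}N.
\]
Recall that $\frac12\le c_\fs\le2$. By the rule \eqref{rule} and property (C) of the child, the product above, multiplied by $\fs$, is nonnegative. So $\fs\Delta_k\ge-C\eps/N$.

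Sum over $k$ and use \eqref{misal}. On $\cA\cap\{|y_{-2}|\le L\}$ we get
\[
\fs\big(\E_{-2}u(-1,y_{-1})-u(-2,y_{-2})\big)\ge-C(\eps+M^{-2}).
\]
Next, $\E_{-2}|y_0-y_{-1}|\le C\eps$, and
\[
u_+(-1,y_0)\le\1_\cK\le u_-(-1,y_0)+\1_{\{|y_0|\ge N/4\}}.
\]
The last event has conditional probability at most $C/N^2$. Therefore, on $\cA\cap\{|y_{-2}|\le L\}$,
\begin{equation}\label{core}
\fs\big(\PP_{-2}(\cK)-u_\fs(-2,y_{-2})\big)\ge-C(\eps+M^{-2}).
\end{equation}

\emph{Step 6: proof of {\rm(C)}.} The center $x_{i_*}$ is the nearest one to $Y_{-2}$, so $\cK$ forces $|Y_0-Y_{-2}|\ge|y_{-2}|-\frac12$. Hence $\PP_{-2}(\cK)\le C/y_{-2}^2$ when $|y_{-2}|>L\ge1$. Integrate this bound and \eqref{core} with the help of \eqref{equi}. We obtain
\begin{align*}
N\PP_*(\cK)&\ge\int_{-L}^Lu_+(-2,y)\dd y-CL(\eps+M^{-2})-o(1)&&\text{if }\fs=+,\\
N\PP_*(\cK)&\le\int_\R u_-(-2,y)\dd y+\frac CL+CL(\eps+M^{-2})+o(1)&&\text{if }\fs=-.
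\end{align*}
By Lemma \ref{jump}, (C) follows if we take $L$ large, then $\eps$ small and $M$ large, and finally $N$ large.
\end{proof}

The root is aligned whenever $|V_{1-h}|\le N/100$. Let $\Phi(x):=\sum_i\varphi(x-iN)$, which is continuous. By (C) and \eqref{edge}, for large $N$ and every depth $n\ge1$, an aligned root satisfies
\begin{equation}\label{gap}
\E_*\Phi(X_0)\ge\frac2N\quad\text{if its sign is }+,\qquad\E_*\Phi(X_0)\le\frac1N\quad\text{if its sign is }-.
\end{equation}
We now fix $N$ so large that Lemma \ref{reg} holds as well.

\subsection{Proof of Theorem \ref{main2}}

\begin{proof}[Proof of {\rm(i)}]
Let $\sigma$ be the extension of $\sigma_*|_{[-h,1)\times\R}$ that is periodic in time with period $h+1$. It has the required regularity by Lemma \ref{reg}. Given a starting point $(s,z)$, we shift time by a multiple of the period so that $s\le-h$.

Define $Z^{n,\pm}$ as follows. On $[1-h,1]$, solve \eqref{adm} with $\vartheta=1$, depth $n$ and root sign $\pm$. At other times, use $\sigma$ with the profiles of level $n$ and higher removed. Each bounded time interval splits into finitely many pieces on which the coefficient is Lipschitz in $x$ and is determined by the past at the start of the piece. So $Z^{n,\pm}$ exists as a strong solution.

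By \eqref{short}, its coefficient differs from $\sigma(t,X^{n,\pm}_t)$ only on a set of times whose measure tends to zero on bounded intervals. By Lemma \ref{stab}, along a subsequence the laws converge to weak solutions $\PP^\pm$ of \eqref{sde}.

Let $\psi\ge0$ be continuous, not identically zero, and supported in $[-1,1]$. Passing to the limit in \eqref{gap} gives
\[
\E^+[\psi(V_{1-h})\Phi(X_0)]\ge\frac2N\E^+\psi(V_{1-h}),\qquad
\E^-[\psi(V_{1-h})\Phi(X_0)]\le\frac1N\E^-\psi(V_{1-h}).
\]
On $[-h,1-h]$ we have $\sigma=\eps$. So $V_{1-h}$ has a positive density, and $\E^\pm\psi(V_{1-h})>0$. Hence $\PP^+\ne\PP^-$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We let the first coordinate of the position play the role of time. For a large constant $\Lambda$, to be chosen below, put
\[
\sigma_0(x):=\sigma_*(x^1/\Lambda,x^2).
\]
Condition {\bf (H$^\beta$)} holds with $p=1$ by Lemma \ref{reg}. Denote physical time by $s$, start at $s=0$ from an arbitrary point, and put
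\[
t:=X^1/\Lambda,\qquad U:=V^1/\Lambda,\qquad\tilde V:=V^2/U.
\]
Consider the open set
\[
O:=\big\{z:-h<x^1/\Lambda<1-h,\ |v^1/\Lambda-1|<\eta/100,\ |v^2|<1\big\}.
\]

Define $Z^{n,\pm}$ as follows. Up to time $s=1$, use the mollification $\sigma_n$ of $\sigma_0$ at scale $1/n$. If $Z_1\notin O$, keep $\sigma_n$ forever. If $Z_1\in O$, switch to the scalar coefficient $\eps+H_t$. Here $H$ is computed from the path $t\mapsto(X^2,\tilde V)$ with depth $n$ and root sign $\pm$, and $H_t=0$ for $t<1-h$. Use this coefficient until the first time $\rho$ at which
\[
t=1,\qquad\text{or}\qquad|U-1|=\eta/10,\qquad\text{or}\qquad|V^2|=\sqrt\Lambda,
\]
and return to $\sigma_n$ afterwards.

On $[1,\rho]$ we have $\dd t=U\dd s$ with $U\ge\frac12$, so $\rho\le3+2h$. The process is constructed by solving Lipschitz equations between finitely many stopping times. By \eqref{kry} and \eqref{short}, Lemma \ref{stab} applies. Along a subsequence we obtain weak solutions $\PP^\pm$.

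On $[1,\rho]$, write $\varsigma=\eps+H_t$. It\^o's formula gives
\[
\dd\tilde V=\frac\varsigma U\Big(\dd W^2-\frac{\tilde V}\Lambda\dd W^1\Big)+\frac{\varsigma^2\tilde V}{\Lambda^2U^2}\dd s.
\]
In the clock $t$ this becomes
\[
\dd X^2=\tilde V\dd t,\qquad\dd\tilde V=\vartheta_t(\eps+H_t)\dd\tilde W_t+O(\Lambda^{-3/2})\dd t,\qquad\vartheta:=U^{-3/2}(1+\tilde V^2/\Lambda^2)^{1/2},
\]
where $\tilde W$ is a Brownian motion. For large $\Lambda$ we have $|\vartheta-1|\le\eta$.

If $\rho$ occurs before $t=1$, continue this one-dimensional process on an enlarged probability space, with $\vartheta=1$ and no drift. By Doob's inequality, the probability of this event tends to zero as $\Lambda\to\infty$. By Girsanov's theorem, the law of the continued process is close in total variation to that of an admissible process, with an error that also tends to zero. Both statements are uniform in $n$ and in $Z_1\in O$. For the admissible process, the root is aligned except with probability $O(\e^{-cN^2})$, which we may take to be less than $1/(10N)$. So \eqref{gap} applies up to these errors.

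Choose a nonzero $0\le\psi\in C_c(O)$. Choose a continuous $\psi_1:\R_+\to[0,1]$ equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Define
\[
F:=\psi(Z_1)\,\psi_1\Big(\sup_{1\le s\le1+2h}|U_s-1|\Big)\,\Phi(X^2_{s_*}),
\]
where $s_*\in[1,1+2h]$ is the time at which $X^1=0$. Where the first two factors are nonzero, this crossing exists and is unique and transversal. So $F$ is a bounded continuous functional on the paths with $\dot X=V$. On $\{Z_1\in O\}$, the second factor equals $1$ with conditional probability tending to one as $\Lambda\to\infty$.

We can thus fix $\Lambda$, independently of $n$ and of the starting point, so that
\[
\E F(Z^{n,+})\ge\frac7{4N}\,\E\psi(Z^n_1),\qquad\E F(Z^{n,-})\le\frac5{4N}\,\E\psi(Z^n_1).
\]
Here $Z^n_1$ is the common value of the two processes at time $1$. By Theorem \ref{dgnm}(i), $\inf_n\E\psi(Z^n_1)>0$. Passing to the limit gives $\E^+F>\E^-F$, so $\PP^+\ne\PP^-$.
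\end{proof}

\begin{thebibliography}{99}

\bibitem{Br13} G. Brunick, Uniqueness in law for a class of degenerate diffusions with continuous covariance. \emph{Probab. Theory Related Fields} \textbf{155} (2013), 265--302.

\bibitem{Ca89} L. A. Caffarelli, Interior a priori estimates for solutions of fully non-linear equations. \emph{Ann. of Math.} \textbf{130} (1989), 189--213.

\bibitem{CEF91} M. C. Cerutti, L. Escauriaza and E. B. Fabes, Uniqueness for some diffusions with discontinuous coefficients. \emph{Ann. Probab.} \textbf{19} (1991), 525--537.

\bibitem{CM22} P.-E. Chaudru de Raynal and S. Menozzi, Regularization effects of a noise propagating through a chain of differential equations: an almost sharp result. \emph{Trans. Amer. Math. Soc.} \textbf{375} (2022), 1--45.

\bibitem{CMPZ23} P.-E. Chaudru de Raynal, S. Menozzi, A. Pesce and X. Zhang, Heat kernel and gradient estimates for kinetic SDEs with low regularity coefficients. \emph{Bull. Sci. Math.} \textbf{183} (2023).

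\bibitem{DM10} F. Delarue and S. Menozzi, Density estimates for a random noise propagating through a chain of differential equations. \emph{J. Funct. Anal.} \textbf{259} (2010), 1577--1630.

\bibitem{DLM91} R. J. DiPerna, P.-L. Lions and Y. Meyer, $L^p$ regularity of velocity averages. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{8} (1991), 271--287.

\bibitem{DW26} H. Dong and W. Wang, Several counterexamples to kinetic Schauder estimates. arXiv:2607.20682.

\bibitem{DY22} H. Dong and T. Yastrzhembskiy, Global $L_p$ estimates for kinetic Kolmogorov--Fokker--Planck equations in nondivergence form. \emph{Arch. Ration. Mech. Anal.} \textbf{245} (2022), 501--564.

\bibitem{GIMV19} F. Golse, C. Imbert, C. Mouhot and A. F. Vasseur, Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} \textbf{19} (2019), 253--295.

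\bibitem{GLPS88} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.} \textbf{76} (1988), 110--125.

\bibitem{GPZ14} O. Gurel-Gurevich, Y. Peres and O. Zeitouni, Localization for controlled random walks and martingales. \emph{Electron. Commun. Probab.} \textbf{19} (2014).

\bibitem{HZ26} Z. Hao and X. Zhang, Harnack estimates for nondivergence kinetic equations. arXiv:2609.15534.

\bibitem{LPP20} A. Lanconelli, A. Pascucci and S. Polidoro, Gaussian lower bounds for non-homogeneous Kolmogorov equations with measurable coefficients. \emph{J. Evol. Equ.} \textbf{20} (2020), 1399--1417. arXiv:1704.07307.

\bibitem{LMM26} A. Loher, C. Mooney and C. Mouhot, D\"oblin--Fourier cancellation and kinetic Aleksandrov estimates. arXiv:2610.03083.

\bibitem{L26} A. Loher, C. Mooney, C. Mouhot, L. Niebel, L. Silvestre and Y. Zhu, An Aleksandrov estimate for kinetic equations with rough coefficients. arXiv:2610.13921.

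\bibitem{Me18} S. Menozzi, Martingale problems for some degenerate Kolmogorov equations. \emph{Stochastic Process. Appl.} \textbf{128} (2018), 756--802.

\bibitem{Na97} N. Nadirashvili, Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} \textbf{24} (1997), 537--550.

\bibitem{Pr15} E. Priola, On weak uniqueness for some degenerate SDEs by global $L^p$ estimates. \emph{Potential Anal.} \textbf{42} (2015), 247--281.

\bibitem{RZ25} C. Ren and X. Zhang, Heat kernel estimates for kinetic SDEs with drifts being unbounded and in Kato's class. \emph{Bernoulli} \textbf{31} (2025).

\bibitem{Sa94} M. V. Safonov, On a weak uniqueness for some elliptic equations. \emph{Comm. Partial Differential Equations} \textbf{19} (1994), 943--957.

\bibitem{Sa99} M. V. Safonov, Nonuniqueness for second-order elliptic equations with measurable coefficients. \emph{SIAM J. Math. Anal.} \textbf{30} (1999), 879--895.

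\bibitem{SV79} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem{Zh21} X. Zhang, Second order McKean--Vlasov SDEs and kinetic Fokker--Planck--Kolmogorov equations. arXiv:2109.01273.

\end{thebibliography}

\end{document}
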